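\documentclass[twocolumn,epjc3]{svjour3}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Constraining the couplings of an axion to nucleons from
measurements of deuteron breakup near a power reactor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Axion-nucleon couplings from deuteron breakup}
\institute{}
\maketitle

\abstract{
Laboratory constraints on the coupling constants $g_{ap}$ and
$g_{an}$ of an axion to a proton and a neutron are derived from the
rate of deuteron breakup measured near the Bugey reactor. Two
mechanisms omitted in earlier analyses are calculated. The first is
axion emission in the capture of keV neutrons by protons. It involves
only two-nucleon matrix elements and gives
$(g_{ap}-g_{an})^2/(4\pi)<1.0\times10^{-7}$. The second is breakup
through the deuteron $D$ state, which survives at $g_{ap}=g_{an}$.
With an estimate of the 8.87\,MeV axion line of ${}^{16}$O, it gives
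$g_{ap(n)}^2/(4\pi)<3\times10^{-7}$ in this case. The constraints
hold for all axion masses below 0.1\,MeV and are at least 280 times
stronger than those found from the effective Casimir pressure. For
equal couplings and masses from $5\times10^{-3}\,$eV to 15\,eV, the
best force and reactor limits are improved by factors from 4 to 75.
}

\section{Introduction}

The axion was predicted \cite{Wei,Wil} as a by-product of the
Peccei-Quinn solution \cite{PQ} of the strong {\it CP} problem. Light
pseudoscalars with unrelated masses and couplings have since appeared
in many extensions of the Standard Model, and we call all of them
axions. Their interaction with nucleons is strongly constrained by
astrophysics \cite{CR}. Those constraints require a model of the
source and can fail at large couplings, where axions are reabsorbed
inside the star \cite{Hax}. This gives independent value to
experiments performed entirely in the laboratory.

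Bezerra, Klimchitskaya, Mostepanenko and Romero \cite{BKMR} used the
effective Casimir pressure to constrain the force due to two-axion
exchange for masses $m_a$ from $10^{-3}\,$eV to 15\,eV. For equal
couplings, their limit on $g_{ap(n)}^2/(4\pi)$ is $8.5\times10^{-5}$
at the lower end of this interval and $3.6\times10^{-4}$ at 1\,eV.
Further constraints were found from corrugated surfaces \cite{corr}.
The Casimir-less experiment \cite{Chen} gave a strengthening by up to
a factor of 60 between 1.7\,meV and 0.9\,eV \cite{KM}. At smaller
masses a Cavendish-type experiment is more sensitive \cite{Adel}. In
the eV region, the spin-spin interaction in H${}_2$ gives
$g_{ap}^2/(4\pi)<2.3\times10^{-5}$ \cite{Ram,Led} (see \cite{Cong}
for a review).

Another approach is to produce real axions and absorb them. Weinberg
\cite{Wei} noticed that reactor axions would break up deuterons, and
the nuclear physics was developed in \cite{Don}. The same reaction was
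later applied to solar axions in the SNO detector \cite{BHL}. The work
closest to ours is that of Li, Liu and Song \cite{LLS}. They combined
the Bugey heavy-water data \cite{Ril} with shell-model intensities of
the axion lines of ${}^{11}$B, and noted that the much stronger line
from thermal $np$ capture lies just below the breakup threshold. The
breakup cross sections of \cite{BHL,LLS} vanish at $g_{ap}=g_{an}$,
which is the main case considered in \cite{BKMR}. There, the reactor
limit of \cite{LLS} comes from another process and corresponds to
$g_{ap(n)}^2/(4\pi)\sim10^{-3}$.

In this paper, we extract stronger constraints from the data of
\cite{Ril} for any ratio of the two couplings. We show that neutrons
captured by protons at keV energies emit axions above the threshold.
The resulting signal is about four times that of the ${}^{11}$B lines.
We also show that the $D$ state of the deuteron allows its breakup at
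$g_{ap}=g_{an}$, and that oxygen in the core supplies axions of
suitable energy. The limits of \cite{BKMR} are strengthened by at
least a factor of 1400 if one coupling dominates, and by at least a
factor of 280 if the couplings are equal. The latter result depends on
two estimated parameters of ${}^{16}$O, and this dependence is given
explicitly. We put $\hbar=c=1$.

\section{Deuteron breakup due to axion absorption}

The target of \cite{Ril} was a tank of heavy water, 54\,cm in diameter
and 122\,cm high, containing $N_d=1.605\times10^{28}$ deuterons. It
stood at $r_0=18.5\,$m from the center of a pressurized-water reactor
with $N_f=7.18\times10^{24}$ fissions per day. Neutrons were
registered by ${}^3$He counters with the efficiency
$\varepsilon=0.29\pm0.01$. Events were identified only by the number
of neutrons. The reaction $a+d\to n+p$ therefore adds to the
single-neutron rate the amount
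\begin{equation}
R_{\rm add}=\frac{\varepsilon N_dN_f}{4\pi r_0^2}\,\sigma_f
=7.8\times10^{44}\,\frac{\sigma_f}{{\rm cm}^2}\ {\rm day}^{-1}.
\label{rate}
\end{equation}
Here $\sigma_f$ is the breakup cross section integrated over the
spectrum of axions emitted per fission. Different sources and
different final states contribute positively to $\sigma_f$. Omitting
some of them can only weaken the constraints.

For nonrelativistic nucleons of mean mass $m$, the pseudoscalar
interaction $ig_{ak}\,a\bar\psi_k\gamma_5\psi_k$ ($k=p,n$) reduces, up
to a common sign, to
\begin{equation}
H=\frac{1}{2m}\sum_i g_{ai}\,\bm\sigma_i\cdot\nabla a(\bm r_i).
\label{ham}
\end{equation}
The derivative interaction with constants $C_{ak}=g_{ak}/(2m)$ gives
the same operator. As in \cite{Hax,BHL,LLS}, we retain only this
one-body term. For the multipoles used below, the velocity-dependent
correction is of relative order $\omega/m$ \cite{Hax}, where $\omega$
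is the axion energy. We assume $m_a<0.1\,$MeV, so that the axion
momentum $q$ equals $\omega$ to 0.1\%. We define
\begin{equation}
g_0=\tfrac12(g_{ap}+g_{an}),\qquad g_3=\tfrac12(g_{ap}-g_{an}).
\end{equation}

Let $B=2.2246\,$MeV be the deuteron binding energy and
$\gamma=\sqrt{mB}=0.2316\,{\rm fm}^{-1}$. The final nucleons have the
relative energy and momentum
\begin{equation}
E=\omega-B-\frac{q^2}{4m},\qquad k=\sqrt{mE}.
\label{kin}
\end{equation}
The axion wavelength is much larger than the deuteron. With the
normalization $1/\sqrt{2\omega}$ and the flux $q/\omega$, the golden
rule gives
\begin{equation}
\sigma=\frac{\pi q}{3m^2}\sum_f
\overline{\bigl|\langle f|g_0\bm S+g_3\bm S'|d\rangle\bigr|^2}\,
\delta(E_f-E),
\label{gold}
\end{equation}
where $\bm S=(\bm\sigma_p+\bm\sigma_n)/2$,
$\bm S'=(\bm\sigma_p-\bm\sigma_n)/2$, and the bar denotes the average
over the deuteron spin. For radial functions of unit asymptotic
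amplitude, the sum over $E_f$ supplies the factor $m/(\pi k)$. The
operator $\bm S'$ leads to spin singlets and $\bm S$ to spin triplets,
so the two terms do not interfere.

Outside the range of nuclear forces, the $S$- and $D$-wave radial
functions of the deuteron are
\begin{align}
u_{\rm as}(r)&=A_Se^{-\gamma r},\nonumber\\
w_{\rm as}(r)&=\eta A_Se^{-\gamma r}
\left(1+\frac{3}{\gamma r}+\frac{3}{\gamma^2r^2}\right),
\label{asym}
\end{align}
with the measured constants $A_S=0.8846\,{\rm fm}^{-1/2}$ and
$\eta=0.0256$ \cite{NN}.

We begin with the ${}^1S_0$ final state, which has the phase shift
$\delta$. The squared matrix element of $\bm S'$, summed over its
components, is unity. Hence
\begin{equation}
\sigma=g_3^2\,\sigma_V(E),\qquad \sigma_V=\frac{q\,I^2}{3mk},
\label{sigV}
\end{equation}
where $I$ is the overlap of the singlet and triplet $S$-wave radial
functions. Effective-range theory \cite{BL} gives
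\begin{align}
&I=A_S\sin\delta\left[\frac{\gamma+k\cot\delta}{k^2+\gamma^2}
-\frac{r_s+\rho_d}{4}\right],\nonumber\\
&k\cot\delta=-\frac{1}{a_s}+\frac{r_sk^2}{2},
\label{overlap}
\end{align}
with $a_s=-23.74\,$fm, $r_s=2.75\,$fm and $\rho_d=1.76\,$fm \cite{NN}.
The first term is the overlap of $u_{\rm as}$ with $\sin(kr+\delta)$,
and the second corrects for the interior region. In the zero-range
limit, (\ref{sigV}) becomes the cross section of \cite{BHL}.

Now we turn to the term with $g_0$. The total angular momentum
$\bm L+\bm S$ is conserved and has no matrix elements between states
of different energy. As in the theory of isoscalar M1 transitions,
this gives the exact relation
\begin{equation}
\langle f|\bm S|d\rangle=-\langle f|\bm L|d\rangle .
\label{SL}
\end{equation}
The operator $\bm L$ annihilates the $S$ wave, which is why the
amplitude vanishes for a pure $S$-state deuteron. It does not
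annihilate the $D$ wave, on which $\bm L^2=6$. We keep only the final
$D$ waves and describe them by the free function $kr\,j_2(kr)$. The
sum over their angular states in (\ref{gold}) is then done by closure
and equals 6. Thus
\begin{equation}
\sigma=g_0^2\,\sigma_S,\quad
\sigma_S=\frac{2qk}{m}
\left[\int_0^\infty\! r j_2(kr)\,w(r)\,dr\right]^2\!,
\label{sigS0}
\end{equation}
where $w$ is the $D$-wave function of the deuteron. Using the integral
\begin{equation}
\int_0^\infty\! r j_2(kr)\,w_{\rm as}(r)\,dr
=\frac{\eta A_Sk^2}{\gamma^2(k^2+\gamma^2)},
\label{int}
\end{equation}
we arrive at
\begin{equation}
\sigma_S=\frac{2\eta^2A_S^2\,q\,k^5}{m\gamma^4(k^2+\gamma^2)^2}\,F^2 .
\label{sigS}
\end{equation}
Here $F$ is the ratio of the integral in (\ref{sigS0}) to its
asymptotic value (\ref{int}).

\section{Estimation of short-range effects}

Here we estimate how much (\ref{sigV}) and (\ref{sigS}) depend on the
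region where nuclear forces act.

The cross section (\ref{sigV}) can be tested against photon data. By
detailed balance, the reaction $n+p\to d+a$ has the cross section
$g_3^2\sigma_c$, where
\begin{equation}
\sigma_c(E)=\frac{3q^2}{4k^2}\,\sigma_V(E).
\label{cap}
\end{equation}
The one-body M1 capture $n+p\to d+\gamma$ contains the same overlap
$I$. Its cross section is
$2\pi\alpha(\mu_p-\mu_n)^2\sigma_c=1.015\,\sigma_c$ \cite{Don}, where
$\mu_p$ and $\mu_n$ are the nucleon magnetic moments in nuclear
magnetons. For thermal neutrons this gives 304\,mb, to be compared
with the measured 333\,mb. The difference is the known contribution of
electromagnetic exchange currents. For neutrons of 20 and 40\,keV it
gives 299 and $188\,\mu$b, and the measured values are $318\pm25$ and
$203\pm19\,\mu$b \cite{Suz}. Thus (\ref{sigV}) is confirmed at the
10\% level at the energies needed below.

The factor $F$ is close to unity because the centrifugal barrier keeps
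the final nucleons apart. To see this, we put $w=w_{\rm as}$ for
$r>r_c$ and $w=0$ for $r<r_c$. The inequalities $j_2(x)\le x^2/15$ and
$e^{-x}(x^2+3x+3)\le3$ give
\begin{equation}
\int_0^{r_c}\! r j_2(kr)\,w_{\rm as}\,dr
\le\frac{\eta A_Sk^2r_c^2}{10\gamma^2}.
\end{equation}
Dividing by (\ref{int}), we obtain
\begin{equation}
F\ge1-\tfrac{1}{10}(k^2+\gamma^2)\,r_c^2 .
\label{F}
\end{equation}
The cutoff is fixed by the quadrupole moment of the deuteron,
\begin{equation}
Q=\frac{1}{20}\int_{r_c}^\infty\! r^2w_{\rm as}
\bigl(\sqrt8\,u_{\rm as}-w_{\rm as}\bigr)\,dr .
\end{equation}
The measured value $Q=0.286\,{\rm fm}^2$ requires $r_c=2.1\,$fm.

Below we need $\sigma_S$ at $\omega=8.87\,$MeV, where $E=6.62\,$MeV
and $k=0.400\,{\rm fm}^{-1}$. Then (\ref{F}) gives $F\ge0.90$. At this
energy the ${}^3D_1$ and ${}^3D_2$ phase shifts and the $S$-$D$ mixing
angle are all below $2^\circ$ \cite{Sto}. The distortion of the final
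$D$ waves is therefore small, and it has opposite signs in the two
channels. To allow for it and for the true shape of $w$, we take
$F=0.85$. Equation (\ref{sigS}) then gives
\begin{equation}
\sigma_S=7.5\times10^{-30}F^2\,{\rm cm}^2
=5.4\times10^{-30}\,{\rm cm}^2 .
\label{sigSnum}
\end{equation}

\section{Account of axion sources in the reactor core}

We use the standard composition of a pressurized-water core, with two
water molecules per molecule of UO${}_2$ \cite{LLS,DH}. Including the
cladding, the atomic ratios are
\begin{equation}
{\rm H:O:U:Zr}=4:4:1:0.6 .
\label{comp}
\end{equation}
For the fuel mixture of \cite{Ril}, a fission releases $\nu=2.6$
neutrons. Their kinetic energies $T$ follow the normalized Watt
spectrum \cite{Watt}
\begin{equation}
\chi(T)=0.440\,e^{-T/0.988}\sinh\sqrt{2.249\,T},
\label{watt}
\end{equation}
where $T$ is in MeV and the parameters are those of ${}^{235}$U. We
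write $P(T)=\int_T^\infty\chi\,dT'$.

First we consider capture by protons in flight. After an elastic
collision with a proton, a neutron of energy $T'$ is distributed
uniformly over $(0,T')$. In hydrogen, the number of collisions $n(T)$
per neutron and per unit energy therefore satisfies
\begin{equation}
n(T)=\chi(T)+\int_T^\infty\! n(T')\,\frac{dT'}{T'} .
\end{equation}
The solution is $n=\chi+P/T$. Since $\chi$ increases up to 0.7\,MeV,
one has $T\chi\ge1-P$ below this energy, and hence $Tn(T)\ge1$.

In the real core this number is somewhat reduced \cite{DH}. Per uranium
atom, the elastic slowing-down power of O, U and Zr is about 2\,b.
That of hydrogen exceeds 40\,b for $T<160\,$keV, where most of the
signal arises, so the loss is about 4\%. Fast fission of ${}^{238}$U
removes 3\% of the neutrons, other absorption on the way to these
energies about 4\%, and leakage about 3\%. Accordingly, we use
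\begin{equation}
Tn(T)=0.85,\qquad 2.5\,{\rm keV}\le T\le640\,{\rm keV},
\label{slow}
\end{equation}
and discard all other energies.

A collision at the relative energy $E=T/2$ produces an axion with the
probability $g_3^2\sigma_c/\sigma_{\rm el}$. The elastic cross section
is
\begin{equation}
\sigma_{\rm el}=\frac{\pi\sin^2\delta}{k^2}
+\frac{3\pi}{k^2+(1/a_t-r_tk^2/2)^2},
\label{el}
\end{equation}
with $a_t=5.42\,$fm and $r_t=1.75\,$fm \cite{NN}. The axion has
$q\approx B+E$ and is emitted isotropically in the center-of-mass
frame, which moves with the velocity $k/m$. We include the Doppler
shift and the deuteron recoil in both emission and absorption. By
(\ref{kin}), the breakup in the detector then occurs at the energy
\begin{equation}
E'=E-\frac{q^2}{2m}+\frac{qk}{m}\,x ,
\label{dop}
\end{equation}
where $x$ is the cosine of the emission angle. For thermal neutrons
$E'=-2.6\,$keV and there is no signal. For $E\ge10\,$keV the axion is
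above the threshold at every angle. We define
\begin{equation}
\bar\sigma_V(E)=\frac12\int_{-1}^{1}\!\sigma_V(E')\,dx,\qquad
h(E)=\frac{\sigma_c\,\bar\sigma_V}{\sigma_{\rm el}},
\label{h}
\end{equation}
where $\sigma_V(E')=0$ for $E'<0$. These functions are listed in
Table~\ref{tab1}. For $E'<60\,$keV the average is elementary, because
(\ref{sigV}) is reproduced to better than 1\% by
$0.270\sqrt{E'}/(1+E'/63.5)\,$mb, with $E'$ in keV.

\begin{table}[t]
\caption{The cross sections (\ref{sigV}), (\ref{h}), (\ref{cap}) and
(\ref{el}) (columns 2--5) and the function $h$ (column 6) at different
relative energies of the neutron and proton (column 1).}
\label{tab1}
\centering
\begin{tabular}{cccccc}
\hline\noalign{\smallskip}
$E$&$\sigma_V$&$\bar\sigma_V$&$\sigma_c$&$\sigma_{\rm el}$&$h$\\
(keV)&(mb)&(mb)&($\mu$b)&(b)&($10^{-33}\,{\rm cm}^2$)\\
\noalign{\smallskip}\hline\noalign{\smallskip}
1.25&0.296&0.044&938&20.15&2.07\\
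2.5&0.411&0.156&652&19.83&5.14\\
5&0.561&0.336&445&19.22&7.78\\
10&0.739&0.609&295&18.13&9.90\\
20&0.920&0.862&185&16.33&9.77\\
40&1.047&1.029&107&13.73&8.03\\
80&1.057&1.057&56.1&10.65&5.56\\
160&0.935&0.940&26.5&7.71&3.23\\
320&0.727&0.731&11.8&5.39&1.59\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

Simpson's rule with the step $\ln2$, applied to the last column, gives
$\int h\,d\ln E=3.58\times10^{-32}\,{\rm cm}^2$. The contribution of
hydrogen to $\sigma_f$ is thus
\begin{equation}
\sigma_f^{\rm H}=0.85\,\nu\,g_3^4\!\int\! h\,d\ln E
=7.9\times10^{-32}\,g_3^4\ {\rm cm}^2 .
\label{sfH}
\end{equation}
The breakup neutrons are slower than those produced by antineutrinos
and are less likely to leave the tank. We keep the efficiency
$\varepsilon$ for them.

At $g_3=0$ another source is needed, and the factor $k^5$ in
(\ref{sigS}) favors high energies. Isoscalar magnetic transitions are
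good axion emitters, because the competing photon emission is
suppressed \cite{Don,TW}. We use the $2^-$ level of ${}^{16}$O at
8.872\,MeV, which has isospin zero. Its M2 decay to the ground state
has the branching ratio $(7.2\pm0.8)\%$ and the width
$\Gamma_\gamma=(2.6\pm0.4)\times10^{-4}\,$eV \cite{Til}.

We expand (\ref{ham}) to first order in $\bm q\cdot\bm r_i$, with
$\bm q$ along the $z$ axis. The rank-two part of $z\sigma_z$ is
$\sqrt{2/3}\,[\bm r\otimes\bm\sigma]_{20}$. The emission rate is
$q/(2\pi)$ times the squared amplitude, averaged over the five initial
states. This gives
\begin{align}
\Gamma_a&=\frac{g_0^2q^5}{60\pi m^2}\,|M|^2,\nonumber\\
M&=\langle0^+|\sum_i[\bm r_i\otimes\bm\sigma_i]_{20}|2^-,0\rangle .
\label{Ga}
\end{align}
In the same notation, the standard M2 width is
\begin{equation}
\Gamma_\gamma=\frac{\alpha\omega^5}{10m^2}\,|M_\gamma|^2 .
\end{equation}
The matrix element $M_\gamma$ follows from $M$ by replacing
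$\bm\sigma$ with
\begin{equation}
\mu_0\bm\sigma+\tfrac13\bm l
=\left(\mu_0-\tfrac16\right)\bm\sigma+\tfrac13\bm j ,
\end{equation}
where $\mu_0=(\mu_p+\mu_n)/2=0.440$. The level is mainly a
$p_{1/2}\to d_{5/2}$ excitation. The operator $[\bm r\otimes\bm j]_2$
changes $j$ by at most one unit and does not contribute to this
configuration. Dropping it, we find
\begin{equation}
\frac{\Gamma_a}{\Gamma_\gamma}
=\frac{g_0^2}{6\pi\alpha\,(\mu_0-1/6)^2}=97\,g_0^2 .
\label{ratio}
\end{equation}
The level thus emits $7.0\,g_0^2$ axions per decay, and the measured
width corresponds to $|M|^2=3.0\,{\rm fm}^2$.

This value is an estimate, since other configurations and isospin
mixing also enter $M_\gamma$. Two comparisons indicate that it is not
too high. The pure configuration with the oscillator length
$b=1.77\,$fm would give $|M|^2=16b^2/5=10\,{\rm fm}^2$. In addition,
the isovector counterpart $M_1$ of $M$ is measured in the unique
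first-forbidden decay of ${}^{16}$N, whose ground state has the same
main configuration. With the weight $p_e^2+p_\nu^2$ in the phase-space
integral $f_1$, one has \cite{War}
\begin{equation}
\tfrac12g_A^2|M_1|^2=\frac{3\times6147\,{\rm s}}{m_e^2\,f_1t}.
\end{equation}
The values $\log f_1t=9.07$ \cite{Til} and $g_A=1.27$ give
$|M_1|^2=2.9\,{\rm fm}^2$. In the M1 transitions of light nuclei,
isoscalar spin strength is found to be less quenched than isovector
strength \cite{Mat}.

The level is excited by neutrons with $T>9.4\,$MeV. It is observed
through its 2.742\,MeV line, which carries 78\% of the decays
\cite{Til,Orp}. At 14\,MeV the cross section for this line is about
38\,mb \cite{Sim}, or 49\,mb for the level. We adopt a mean value
$\sigma_{\rm O}=40\,$mb above 10.5\,MeV and zero below. This is our
second estimated parameter; we have not folded a tabulated excitation
function.

We count only the first collision of each neutron. The total cross
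sections of H, O, U and Zr at these energies are about 0.9, 1.75, 5.8
and 4.3\,b. By (\ref{comp}), they add up to 19\,b per uranium atom.
Equation (\ref{watt}) gives $P(10.5\,{\rm MeV})=8.7\times10^{-4}$, so
the number of excitations per fission is
\begin{equation}
Y=\nu\,P(10.5\,{\rm MeV})\,\frac{4\sigma_{\rm O}}{19\,{\rm b}}
=1.9\times10^{-5}.
\label{Y}
\end{equation}

The neutrons released by these axions have 3.3\,MeV and leave the tank
more easily than those released by antineutrinos. Their Fermi age in
heavy water is larger by about $25\,{\rm cm}^2$. The geometric
buckling of the tank, ignoring its lead reflector, is
$8.6\times10^{-3}\,{\rm cm}^{-2}$. Age theory \cite{DH} then reduces
the efficiency by the factor $e^{-0.22}=0.8$. Including it and using
(\ref{sigSnum}), we obtain
\begin{equation}
\sigma_f^{\rm O}=0.8\times7.0\,Y\sigma_S\,g_0^4
=5.7\times10^{-34}\,g_0^4\ {\rm cm}^2 .
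\label{sfO}
\end{equation}

\section{Constraints on the coupling constants}

The reactor-on minus reactor-off rate of single neutrons in \cite{Ril}
was $37.7\pm2.0$ per day. After subtracting 0.3 events from outside
the target and applying the 0.6\% correction for a neighboring
reactor, it becomes 37.6 per day. The expected numbers of neutral- and
charged-current antineutrino reactions were 87.2 and 30.4 per day.
They give a single count with the probabilities $\varepsilon$ and
$2\varepsilon(1-\varepsilon)=0.41$, respectively, for a total of 37.8
counts per day.

We treat the 5\% theoretical errors of the two reactions as fully
correlated, which gives $\pm1.9$ per day. The efficiency contributes
$\pm1.1$, and the distance, target mass and energy per fission
contribute $\pm0.5$. The excess is thus $-0.2\pm3.0$ per day. For a
nonnegative signal this gives $R_{\rm add}<5.9\,{\rm day}^{-1}$ at the
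95\% confidence level. From (\ref{rate}),
\begin{equation}
\sigma_f^{\rm H}+\sigma_f^{\rm O}<7.6\times10^{-45}\,{\rm cm}^2 .
\label{lim}
\end{equation}
The confidence level refers to this inequality. The parameters of the
sources are held at the values chosen in Secs.~3 and 4.

Substituting (\ref{sfH}) and (\ref{sfO}) in (\ref{lim}) and rounding
upward, we obtain our main result:
\begin{equation}
\left[\frac{g_3^2/(4\pi)}{2.5\times10^{-8}}\right]^2+
\left[\frac{g_0^2/(4\pi)}{3.0\times10^{-7}}\right]^2<1 .
\label{main}
\end{equation}
The first term alone gives
\begin{equation}
\frac{(g_{ap}-g_{an})^2}{4\pi}<1.0\times10^{-7},
\label{iv}
\end{equation}
independently of the oxygen line. Since
$|g_{ap(n)}|\le|g_0|+|g_3|$, H\"older's inequality applied to
(\ref{main}) gives, for any ratio of the couplings,
\begin{equation}
\frac{g_{ap(n)}^2}{4\pi}<
\left(0.25^{2/3}+3.0^{2/3}\right)^{3/2}\!\times10^{-7}
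<4\times10^{-7}.
\label{any}
\end{equation}
An isospin admixture of a few percent in the oxygen level adds the
same fraction of $g_3$ to $g_0$ in (\ref{Ga}) and does not affect
these numbers. Particular cases are collected in Table~\ref{tab2}.

\begin{table}[t]
\caption{Upper limits on the larger of $g_{ap}^2/(4\pi)$ and
$g_{an}^2/(4\pi)$. Column 2 follows from (\ref{main}). Columns 3 and 4
are the limits of \cite{BKMR}, found at the 67\% confidence level, for
two axion masses.}
\label{tab2}
\centering
\begin{tabular}{cccc}
\hline\noalign{\smallskip}
Condition&This work&$10^{-3}\,$eV&1\,eV\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$g_{ap}=g_{an}$&$3.0\times10^{-7}$&$8.5\times10^{-5}$&
$3.6\times10^{-4}$\\
$g_{ap}=-g_{an}$&$2.5\times10^{-8}$&$8.5\times10^{-5}$&
$3.6\times10^{-4}$\\
$g_{an}^2\gg g_{ap}^2$&$1.0\times10^{-7}$&$1.5\times10^{-4}$&
$6.1\times10^{-4}$\\
$g_{ap}^2\gg g_{an}^2$&$1.0\times10^{-7}$&$2.0\times10^{-4}$&
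$9.0\times10^{-4}$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

The limits on $g^2$ vary only as the inverse square root of the
predicted signal. A 20\% error in (\ref{sfH}) changes (\ref{iv}) by
about 10\%. For equal couplings, the dependence on the two estimated
parameters is
\begin{equation}
\frac{g_{ap(n)}^2}{4\pi}<3.0\times10^{-7}
\left(\frac{3.0\,{\rm fm}^2}{|M|^2}\,
\frac{40\,{\rm mb}}{\sigma_{\rm O}}\right)^{1/2}\!.
\label{is}
\end{equation}
If both were halved, the limit would be $6\times10^{-7}$. One can also
avoid the extrapolation of $\sigma_{\rm O}$ by keeping only the
neutrons between 13 and 15\,MeV. They make up a fraction
$9.4\times10^{-5}$ of the spectrum, and with 49\,mb they alone give
$8\times10^{-7}$.

We have assumed that no other interaction removes the axions on their
way to the detector. The nucleon couplings do not. The path contains
fewer than $10^{28}$ nucleons per cm${}^2$, so cross sections of the
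order of $g^2\,$mb per nucleon give an optical depth below $10g^2$.
This is negligible near the limits (\ref{main}), and the excluded
region extends at least to $g^2/(4\pi)=10^{-2}$.

Now we compare (\ref{main}) with the best constraints from force
measurements. For equal couplings, the factor of 60 reported in
\cite{KM} corresponds to $1.4\times10^{-6}$ at $m_a=4.9\,$meV. That
limit weakens with increasing mass until it is superseded by the value
$2.3\times10^{-5}$ from H${}_2$ \cite{Ram,Led}. Between 5\,meV and
15\,eV, the limit (\ref{is}) is therefore stronger by factors from 4
to 75. The oxygen signal would have to be overestimated 20 times to
remove the gain at 5\,meV, and more than 5000 times to remove it at
1\,eV. If one coupling dominates, (\ref{iv}) improves on the force
measurements by more than an order of magnitude throughout this
interval. Below about 2\,meV the Cavendish-type experiment \cite{Adel}
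becomes competitive and then stronger. Near 5\,keV, the scalar
spin-spin couplings in HD and DT give limits comparable to ours
\cite{Led,DT}.

The Bugey limit of \cite{LLS} is presented graphically, so we compare
the predicted signals. That work uses $1.98\times10^{-6}$,
$1.43\times10^{-5}$, $1.65\times10^{-7}$ and $2.82\times10^{-6}$
photons per fission at 2.30, 4.44, 4.47 and 8.92\,MeV. At these
energies (\ref{sigV}) gives 1.06, 0.19, 0.19 and 0.06\,mb. Let only
one coupling $g$ be nonzero, and let $\kappa g^2$ be the mean ratio of
axion to photon emission. Then
\begin{equation}
\sigma_f^{\rm B}=1.3\times10^{-33}\,\kappa g^4\ {\rm cm}^2,
\end{equation}
where $\kappa=[8\pi\alpha(\mu_p-1/2)^2]^{-1}\approx1$ for a proton
spin flip. Equation (\ref{sfH}) gives
$4.9\times10^{-33}g^4\,{\rm cm}^2$. For $\kappa\approx1$, the same
data thus yield a limit on $g_{ap}^2$ that is twice as strong. It
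applies equally to $g_{an}^2$ and needs neither the boron content of
the core nor a shell model. For equal couplings, \cite{LLS} excludes
$|C_{ak}|\gtrsim0.07\,{\rm GeV}^{-1}$, whereas (\ref{is}) gives
$|C_{ak}|<1.1\times10^{-3}\,{\rm GeV}^{-1}$.

Other constraints rely on an axion model or on an astrophysical
source. A search for missing photons in ${}^{139}$La excludes hadronic
axions heavier than 26.7\,keV \cite{Min}. With KSVZ couplings
\cite{GdC}, for which $g_{an}\approx0$, this corresponds to
$g_{ap}^2/(4\pi)\lesssim3\times10^{-7}$. The transition is
$l$-forbidden, so this number and its extension to other ratios of the
couplings depend on a nuclear model. Meson decays give limits only
after the couplings to quarks and gluons are specified. The SNO
analysis \cite{BHL} excludes
$2\times10^{-5}\lesssim|g_3|\lesssim10^{-3}$, the upper edge being set
by absorption in the Sun (see also \cite{Hax}). Our limit
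$|g_3|<5.6\times10^{-4}$ covers the region above it. Stellar cooling
and searches for stellar axion lines \cite{CR,NEON} reach much smaller
couplings than any of the terrestrial experiments discussed here.

\section{Conclusions and discussion}

We have obtained constraints on the axion-nucleon coupling constants
from deuteron breakup near a reactor. The capture of neutrons by
protons in flight provides axions above the breakup threshold, with a
rate fixed by two-nucleon data and by the slowing down of neutrons in
water. It limits $g_{ap}^2/(4\pi)$ or $g_{an}^2/(4\pi)$ to
$1.0\times10^{-7}$ when one of them dominates. The deuteron $D$ state
makes the same detector sensitive to equal couplings. With the
8.87\,MeV line of oxygen, this gives the limit $3\times10^{-7}$,
subject to the two nuclear estimates displayed in (\ref{is}).

These constraints do not weaken with increasing mass up to 0.1\,MeV.
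In contrast to those based on two-axion exchange, they hold for both
the pseudoscalar and the derivative form of the interaction. They
strengthen the Casimir-pressure limits of \cite{BKMR} over the whole
interval from $10^{-3}\,$eV to 15\,eV.

The limit for equal couplings could be made more precise by a
many-body calculation of $M$ and by folding the evaluated oxygen cross
sections with the neutron flux in the core. We have also omitted the
axions emitted by fission fragments and in neutron capture on heavy
nuclei. Their inclusion can only make the constraints stronger.

\begin{thebibliography}{99}
\bibitem{Wei} S.~Weinberg, Phys. Rev. Lett. {\bf 40}, 223 (1978).
\bibitem{Wil} F.~Wilczek, Phys. Rev. Lett. {\bf 40}, 279 (1978).
\bibitem{PQ} R.~D.~Peccei, H.~R.~Quinn,
Phys. Rev. Lett. {\bf 38}, 1440 (1977).
\bibitem{CR} A.~Caputo, G.~Raffelt, arXiv:2401.13728.
\bibitem{Hax} W.~C.~Haxton, X.~Liu, A.~Ray, E.~Rule,
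arXiv:2604.26004.
\bibitem{BKMR} V.~B.~Bezerra, G.~L.~Klimchitskaya, V.~M.~Mostepanenko,
C.~Romero, Eur. Phys. J. C {\bf 74}, 2859 (2014).
\bibitem{corr} V.~B.~Bezerra, G.~L.~Klimchitskaya, V.~M.~Mostepanenko,
C.~Romero, Phys. Rev. D {\bf 90}, 055013 (2014).
\bibitem{Chen} Y.-J.~Chen {\it et al.},
Phys. Rev. Lett. {\bf 116}, 221102 (2016).
\bibitem{KM} G.~L.~Klimchitskaya, V.~M.~Mostepanenko,
Eur. Phys. J. C {\bf 75}, 164 (2015).
\bibitem{Adel} E.~G.~Adelberger {\it et al.},
Phys. Rev. Lett. {\bf 98}, 131104 (2007).
\bibitem{Ram} N.~F.~Ramsey, Physica A {\bf 96}, 285 (1979).
\bibitem{Led} M.~P.~Ledbetter, M.~V.~Romalis, D.~F.~Jackson Kimball,
Phys. Rev. Lett. {\bf 110}, 040402 (2013).
\bibitem{Cong} L.~Cong {\it et al.},
Rev. Mod. Phys. {\bf 97}, 025005 (2025).
\bibitem{Don} T.~W.~Donnelly, S.~J.~Freedman, R.~S.~Lytel,
R.~D.~Peccei, M.~Schwartz, Phys. Rev. D {\bf 18}, 1607 (1978).
\bibitem{BHL} A.~Bhusal, N.~Houston, T.~Li,
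Phys. Rev. Lett. {\bf 126}, 091601 (2021).
\bibitem{LLS} H.~Li, Z.~Liu, N.~Song, arXiv:2612.18856.
\bibitem{Ril} S.~P.~Riley {\it et al.},
Phys. Rev. C {\bf 59}, 1780 (1999).
\bibitem{NN} R.~B.~Wiringa, V.~G.~J.~Stoks, R.~Schiavilla,
Phys. Rev. C {\bf 51}, 38 (1995);
R.~Machleidt, Phys. Rev. C {\bf 63}, 024001 (2001).
\bibitem{BL} H.~A.~Bethe, C.~Longmire,
Phys. Rev. {\bf 77}, 647 (1950).
\bibitem{Suz} T.~S.~Suzuki {\it et al.},
Astrophys. J. {\bf 439}, L59 (1995).
\bibitem{Sto} V.~G.~J.~Stoks, R.~A.~M.~Klomp, M.~C.~M.~Rentmeester,
J.~J.~de~Swart, Phys. Rev. C {\bf 48}, 792 (1993).
\bibitem{DH} J.~J.~Duderstadt, L.~J.~Hamilton,
{\it Nuclear Reactor Analysis} (Wiley, New York, 1976).
\bibitem{Watt} B.~E.~Watt, Phys. Rev. {\bf 87}, 1037 (1952);
the parameters are those of ENDF/B-V.
\bibitem{TW} S.~B.~Treiman, F.~Wilczek,
Phys. Lett. B {\bf 74}, 381 (1978).
\bibitem{Til} D.~R.~Tilley, H.~R.~Weller, C.~M.~Cheves,
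Nucl. Phys. A {\bf 564}, 1 (1993).
\bibitem{War} E.~K.~Warburton, J.~A.~Becker, B.~A.~Brown,
D.~J.~Millener, Ann. Phys. (N.Y.) {\bf 187}, 471 (1988).
\bibitem{Mat} H.~Matsubara {\it et al.},
Phys. Rev. Lett. {\bf 115}, 102501 (2015).
\bibitem{Orp} V.~J.~Orphan, C.~G.~Hoot, J.~John,
Nucl. Sci. Eng. {\bf 42}, 352 (1970).
\bibitem{Sim} S.~P.~Simakov, A.~Pavlik, H.~Vonach, S.~Hlav\'a\v{c},
Report INDC(CCP)-413 (IAEA, Vienna, 1998).
\bibitem{DT} L.~Cong {\it et al.}, arXiv:2408.15442.
\bibitem{Min} M.~Minowa {\it et al.},
Phys. Rev. Lett. {\bf 71}, 4120 (1993).
\bibitem{GdC} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega,
G.~Villadoro, JHEP {\bf 01}, 034 (2016).
\bibitem{NEON} S.~H.~Lee {\it et al.}, arXiv:2612.04861.
\end{thebibliography}
\end{document}
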